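\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\qed}{\hfill$\diamond$\medskip}

\title{The Memory Length of the Nonlinear Filter\\ with Small Observation Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Consider a diffusion $dX_t=b(X_t)dt+dB_t$ on the $d$-dimensional torus, observed through $dY_t=h(X_t)dt+\eps dV_t$, where $h$ is an embedding. Let $\gamma_\eps$ be the almost sure exponential rate at which the optimal filter forgets its initial condition. We prove that for generic $h$, and for every $h$ when $d=1$,
$$\lim_{\eps\to0}\eps\gamma_\eps=-\int\omega_1\,d\pi ,$$
where $\omega_1(x)$ is the least singular value of $dh(x)$ and $\pi$ is the invariant law of the signal. For a finite Markov chain with a real one-to-one observation function we prove that
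$\eps^2\gamma_\eps\to-\frac12\sum_i\pi_i\min_{l\ne i}(h_i-h_l)^2$.
This closes the gap between the upper and lower bounds obtained by Atar and Zeitouni in 1997.

\section{Introduction and statement of results}

Let the signal $X$, with values in $\TT^d=\R^d/\mathbb Z^d$, and the observation $Y$, with values in $\R^m$, be given by
\begin{equation}\label{model}
dX_t=b(X_t)dt+dB_t,\qquad dY_t=h(X_t)dt+\eps\,dV_t .
\end{equation}
The Brownian motions $B$ and $V$ are independent, and $X$ is started from its invariant law $\pi$. We assume
$$\begin{array}{ll}
(A\mbox{-}1)& b \mbox{ and } h \mbox{ are smooth},\\
(A\mbox{-}2)& h \mbox{ is one-to-one, and so is } dh(x) \mbox{ for every } x.
\end{array}$$
Let $0<\omega_1(x)\le\dots\le\omega_d(x)$ be the eigenvalues of $\Omega(x)=(dh(x)^\top dh(x))^{1/2}$, and put $\omega_{d+1}=\infty$. Let $k$ be the largest integer such that $\omega_k\equiv\omega_1$, and define the Lipschitz function
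$$g=\min(\omega_{k+1},\tfrac32\omega_1)-\omega_1 .$$
For the lower bound we also require
$$(A\mbox{-}3)\quad \mathrm{Leb}\{x'\in B(x,\rho):g(x')\le s\}\le Cs^2\rho^{d-2}
\quad\mbox{for all $x$ and } 0<s\le\rho\le1 .$$
This says that $\omega_1$ meets the next eigenvalue only in codimension two.

Write $q^\nu_t$ for the density produced at time $t$ by the filter initialized with the law $\nu$, and set
\begin{equation}\label{gamma}
\gamma_\eps=\lim_{t\to\infty}\frac1t\log\sup_{\nu,\nu'}\|q_t^\nu-q_t^{\nu'}\|_{L^1}.
\end{equation}
The limit exists almost surely and is deterministic (see Section \ref{sec2}). The number $1/|\gamma_\eps|$ is called the memory length of the filter. Our aim is to find its exact asymptotics as $\eps\to0$.

\begin{theorem}\label{th1}
Assume (A-1) and (A-2). Then, for all small $\eps$,
$$\eps\gamma_\eps\le-\int\omega_1\,d\pi+C\eps^{1/25}.$$
If (A-3) also holds, then
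$$\Big|\eps\gamma_\eps+\int\omega_1\,d\pi\Big|\le C\eps^{1/25}.$$
\end{theorem}

\begin{theorem}\label{th2}
Let $X$ be instead an irreducible continuous time Markov chain on $\{1,\dots,N\}$, $N\ge2$, with invariant law $\pi$, and let $h$ be real valued and one-to-one. Then
\begin{equation}\label{wonham}
\lim_{\eps\to0}\eps^2\gamma_\eps=-\frac12\sum_i\pi_i\min_{l\neq i}(h_i-h_l)^2 .
\end{equation}
\end{theorem}

\noindent{\bf Remarks} {\it 1. Assumption (A-3) holds whenever $g>0$, for instance if $d=1$ or if $h$ is conformal. In every dimension it holds for a residual set of embeddings; see the Appendix.

\noindent 2. It cannot be dropped. Take $d=2$, $b=0$ and $h(x)=(h^1(x_1),h^2(x_2))$, where $h^1,h^2$ are simple closed plane curves with positive speeds $v_1,v_2$. The unnormalized filter is a tensor product, so by the case $d=1$ we have $\eps\gamma_\eps\to-\min(\int v_1,\int v_2)$. In general this is strictly less than $-\iint\min(v_1(x_1),v_2(x_2))dx$. In the same way, products of chains show that (\ref{wonham}) can fail for vector valued $h$.}

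\medskip
We now describe earlier work and the origin of the method. The connection between filter stability and Lyapunov exponents goes back to Delyon and Zeitouni \cite{DZ}. In the setting of Theorem \ref{th2}, Atar and Zeitouni \cite{AZ1} proved that the right side of (\ref{wonham}) bounds the upper limit from above, and that $-\frac12\sum_i\pi_i\sum_l(h_i-h_l)^2$ bounds the lower limit from below. The two bounds agree only for $N=2$, a case for which Chigansky \cite{Ch} computed the exponent. For diffusions on a compact manifold, $\gamma_\eps<0$ was proved in \cite{AZ2}. Atar \cite{At1} showed that the rate of decay tends to infinity as $\eps\to0$ for a one dimensional diffusion with linear observation. For linear models see \cite{OP,NP}, and for further bounds see \cite{BCL} and the survey \cite{At2}. To our knowledge, the leading constant was known only for explicitly solvable filters.

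Our starting point is the approach of Pardoux and Zeitouni \cite{PZ} to quenched large deviations of the filter. They name the memory length as a motivation, but do not study it. Following Picard \cite{Pi}, they express the conditional density through a process which runs backward in time around an approximate filter. On the time scale $\eps$, two copies of that process driven by the same noise approach each other exponentially fast. This allows them to compare values of the density without computing a common factor of size $e^{O(1/\eps^2)}$. We use the same representation on short time intervals. We show that the contraction factor of the coupling gives the ratio of the first two singular values of the unnormalized filter, from which the common factor again cancels.

This does not suffice for the lower bound, since $t\to\infty$ before $\eps\to0$. Sooner or later the observation is atypical and the approximation fails. The difference of two filters has no sign, and one such episode might cancel its slowest component. We exclude this by using the analytic dependence of the filter on the observation. The combination of Cartan's estimate with a criterion on two consecutive blocks is inspired by the work of Goldstein and Schlag \cite{GS} on quasi-periodic cocycles. We do not treat non-constant diffusion matrices or observation functions that are not one-to-one.

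\medskip\noindent{\bf Convention:} The constants $c,C>0$ depend only on the model and may change from line to line, and $\eps$ is always small. The norm $\|y\|$ of a path is the supremum of its increments from the left end of the time interval considered. An event holds {\it with overwhelming probability} (w.o.p.) if the conditional probability of its complement given $X_0,X_1,X_2$ is smaller than every power of $\eps$, uniformly in these three values.

\section{Lyapunov exponents and a path integral}\label{sec2}

Let $\mathbb W^{x,x'}_I$ be the Wiener measure on $\TT^d$ over the time interval $I$, pinned at $x$ and $x'$, with total mass the heat kernel. For a continuous path $y$ define
\begin{equation}\label{kernel}
{\cal K}_I(y;x,x')=\int\exp\Big(\int_I b(Z)\cdot dZ-\frac12\int_I|b(Z)|^2
+\frac1{\eps^2}\int_Ih(Z)\cdot dy-\frac1{2\eps^2}\int_I|h(Z)|^2\Big)d\mathbb W^{x,x'}_I ,
\end{equation}
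where the $dy$ integral is defined by integration by parts. Let $U_I(y)$ be the operator $f\mapsto\int f(x){\cal K}_I(y;x,\cdot)dx$ on $L^2(\TT^d)$, and write $U_I=U_I(Y)$. These operators compose over adjacent intervals. By the Kallianpur--Striebel formula in its pathwise form \cite{Cl}, $q^\nu_t$ is proportional to $U_{[0,t]}\nu$.

We shall use the following property of the Brownian bridge in $\R^d$ of duration $T$ from $\xi$ to $\xi'$.
\begin{itemize}
\item[(B)] The stochastic integral of an adapted process bounded by $\Lambda$ exceeds $\Lambda(|\xi-\xi'|+u)$ in modulus with probability at most $Ce^{-cu^2/T}$. The oscillation of the bridge obeys the same bound with $\Lambda=1$.
\end{itemize}
Indeed, the centered bridge $\beta$ is a Brownian motion with drift $-\beta_s/(T-s)$, and $\int_0^T|\beta_s|(T-s)^{-1}ds$ has a Gaussian tail on the scale $\sqrt T$. By (B), formula (\ref{kernel}) makes sense for complex $y$ and is holomorphic along complex lines. Moreover, for $1\le|I|\le2$,
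\begin{equation}\label{crude}
|{\cal K}_I|\le e^{C\eps^{-4}(1+\|y\|^2)},\qquad
{\cal K}_I\ge e^{-C\eps^{-4}(1+\|y\|^2)}\ \mbox{ if $y$ is real},
\end{equation}
where the second bound uses Jensen's inequality.

The norm of the exterior power $\wedge^jU$ is the product of the first $j$ singular values of $U$. By Kingman's theorem, almost surely,
$$L_j:=\lim_{t\to\infty}\frac1t\log\|\wedge^jU_{[0,t]}\|=\lim_{n\to\infty}\frac1nE\log\|\wedge^jU_{[0,n]}\|\le E\log\|\wedge^jU_{[0,1]}\| .$$
Applying (\ref{crude}) at the two ends of $[0,t]$, we see that the operator norms on $L^1$ have the same exponents, and that the mass of $U_{[0,t]}\nu$ is $e^{tL_1+o(t)}$ uniformly in $\nu$. For probability densities $q,q'$, the $L^1$ norm of $q\otimes q'-q'\otimes q$ lies between $\|q-q'\|_{L^1}$ and twice that number. Hence, as in \cite{AZ1,AZ2},
\begin{equation}\label{gap}
\gamma_\eps=L_2-2L_1 .
\end{equation}

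We next fix the scales. Choose $\theta>0$ small, and then $\kappa>0$ much smaller than $\theta$. Take $T\in[\theta\log\frac1\eps,2\theta\log\frac1\eps]$ such that $1/(\eps T)$ is an integer, and put
$$R=\eps^{-\kappa},\qquad r=\eps^{0.3},\qquad\rho=2r\sqrt R,\qquad\eta_0=\eps^{-0.95},\qquad\eta=\eps^{-0.96}.$$
The letter $Q$ stands for $R^C$, with an exponent that may vary but does not depend on $\theta$ or $\kappa$. We cut $[0,2]$ into {\it cells} of length $\eps T$. We group the cells of $[0,1]$, and those of $[1,2]$, into {\it slots} of length between $r^2$ and $2r^2$. A slot is {\it dangerous} if $g(X_t)\le\rho$ at some time $t$ in its closure.

\begin{lemma}\label{apriori}
W.o.p., for all $s,t\in[0,2]$,
\begin{equation}\label{modulus}
|X_t-X_s|+|V_t-V_s|\le\sqrt R\,(|t-s|\vee\eps)^{1/2}.
\end{equation}
Under (A-3), w.o.p. there are fewer than $R^2$ dangerous slots, and $\int_0^1g(X_t)dt\ge c/R$.
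\end{lemma}

\noindent{\bf Proof of Lemma \ref{apriori}:} By (B), the conditional law of $X$ has a density, bounded in $L^2$, with respect to the law of two Brownian bridges on $\TT^d$. Each half of such a bridge, read from its pinned end, has a bounded density with respect to Brownian motion. So we may suppose that $X$ is a Brownian motion, and then (\ref{modulus}) is standard.

Covering the torus by balls of radius $\sqrt t$, we get from (A-3) that $P_x(g(X_t)\le s)\le Cs^2/t$ for $t\le2$. For $s\ge r$, the number of slot endpoints at which $g(X)\le s$ therefore has mean at most $C(s/r)^2\log\frac1\eps$, from any starting point. By the Markov property it has an exponential tail on that scale, so w.o.p. it is at most $\sqrt R(s/r)^2$. By (\ref{modulus}), $X$ oscillates by at most $\rho$ in a slot. The choices $s=C\rho$ and $s=1/R$ now give the two claims. \qed

Finally we recall Cartan's estimate \cite[Lecture 11]{Le} in the form that we need.
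\begin{itemize}
\item[(C)] Let $f$ be holomorphic on $\{|z-1|\le6\}$, with $|f|\le e^J|f(1)|$ there. Then, for $\lambda\ge1$, we have $|f(z)|\ge e^{-C\lambda J}|f(1)|$ for all $z\in[0,1]$ outside a set of measure $e^{-2\lambda}$.
\end{itemize}

\section{Auxiliary lemmas and proof of Theorem \ref{th1}}

The lemmas of this section are proved in Section \ref{sec4}. The first two are deterministic. Call a pair of continuous paths $(x,y)$ {\it admissible} if, for all $s,t\in[0,2]$,
$$|x_t-x_s|+\frac1\eps\Big|y_t-y_s-\int_s^th(x_u)du\Big|\le R\,(|t-s|\vee\eps)^{1/2}.$$
By Lemma \ref{apriori}, $(X,Y)$ is admissible w.o.p. For a cell $I=[t,t+\eps T]$ and $0\le s\le T$, put
$$n_I(y)=\frac{h(x_t)\cdot(y_{t+\eps T}-y_t)}{\eps^2}-\frac{T|h(x_t)|^2}{2\eps},\qquad
v_s=\frac{y_{t+\eps s}-y_t-\eps s\,h(x_t)}{\eps^{3/2}} .$$

\begin{lemma}[One cell]\label{cell}
(a) For any $x$ and any complex $y$,
$\|U_I(y)\|\le|e^{n_I(y)}|\,e^{CT(1+\|v\|^2)}$.

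(b) Let $(x,y)$ be admissible. At each cell endpoint $t$ there is an isomorphism $f\mapsto(\alpha,\beta,e)$ of $L^2(\TT^d)$ onto a Hilbert sum $\R\oplus\R^d\oplus{\cal H}_t$, which together with its inverse has norm at most $e^{2R^3}$, such that the following holds. For each cell $I=[t,t+\eps T]$ there is a number $W_I$ with $|W_I-n_I(y)|\le R^3$ for which $e^{-W_I}U_I(y)$ is, up to an operator of norm $Q\sqrt\eps$, a linear map of the form
\begin{equation}\label{tri}
\alpha'=\alpha+O(Q)(|\beta|+\|e\|),\quad
\beta'=e^{-T\Omega(x_t)}\beta+O(Q)\|e\|,\quad
\|e'\|\le e^{-\frac32T\omega_1(x_t)}\|e\| .
\end{equation}
\end{lemma}

For an interval $I$ made of cells, let $W_I$ be the sum of the numbers attached to its cells, and put $\Theta_I=\eps^{-1}\int_I\omega_1(x_t)dt$.

\begin{lemma}[Finite horizon]\label{finite}
Let $(x,y)$ be admissible, and let $I\subset[0,2]$ be an interval made of cells. Then
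\begin{eqnarray}
&&\big|\log\|U_I(y)\|-W_I\big|\le\eta_0,\label{top}\\
&&\log\|\wedge^jU_I(y)\|\le jW_I-(j-1)\Theta_I+\eta_0,\qquad1\le j\le k+2.\label{up}
\end{eqnarray}
For $j=k+2$ one may subtract $\eps^{-1}\int_Ig(x_t)dt$ from the right side of (\ref{up}). If $g(x_t)\ge r$ on $I$, then also
\begin{equation}\label{low}
\log\|\wedge^{k+1}U_I(y)\|\ge(k+1)W_I-k\Theta_I-\eta_0 .
\end{equation}
\end{lemma}

The signal may enter $\{g<r\}$ with a probability as large as $c/\log\frac1\eps$, which we cannot neglect. The next lemma removes the restriction in (\ref{low}).

\begin{lemma}[Eigenvalue crossings]\label{cross}
Assume (A-3), and compute $\Theta$ along $X$. Then w.o.p.
$$\log\|\wedge^{k+1}U_{[0,2]}\|\ge(k+1)\log\|U_{[0,2]}\|-k\Theta_{[0,2]}-\eta .$$
\end{lemma}

The last lemma passes from two units of time to infinite time. Fix $j\le d+1$. Let $Y^n$ be the path of increments of $Y$ on $[n-1,n]$, and write $A(y)=\wedge^jU_{[0,1]}(y)$ and $A_n=A(Y^n)$. With $\Theta$ computed along $X$, set
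$$a_n=a_n^{(j)}=\max\big\{\log\|A_n\|,\ j\log\|U_{[n-1,n]}\|-(j-1)\Theta_{[n-1,n]}\big\},\qquad\hat A_n=e^{-a_n}A_n .$$
Then $\|\hat A_n\|\le1$. By (\ref{crude}), with $K=C\eps^{-4}$,
\begin{equation}\label{K}
\|A(y)\|\le e^{K(1+\|y\|^2)}\ \mbox{ for complex }y,\qquad|a_n|\le K(1+\|Y^n\|^2).
\end{equation}

\begin{lemma}[Infinite horizon]\label{infinite}
Suppose that, for some deterministic $\bar\eta\in[2,K]$, w.o.p.
\begin{equation}\label{hyp}
\|\hat A_2\hat A_1\|\ge e^{-\bar\eta},\qquad\|\wedge^2\hat A_1\|\le e^{-20\bar\eta}.
\end{equation}
Then $L_j\ge Ea_1-3\bar\eta$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{th1}:} Put $\ell_\eps=E\log\|U_{[0,1]}\|$ and $\bar\omega=\int\omega_1d\pi$. We shall not need the value of $\ell_\eps$. The maximum defining $a_1$ exceeds its second entry by at most $C/\eps$. By (\ref{top}) and (\ref{up}), w.o.p. the excess is at most $C\eta_0$, and the same holds for $a_2$. Hence, for $j\le k+1$,
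\begin{equation}\label{mean}
L_j\le Ea_1^{(j)}=j\ell_\eps-(j-1)\bar\omega/\eps+O(\eta).
\end{equation}

For $j=1$, both parts of (\ref{hyp}) hold with $\bar\eta=\eta$, by (\ref{top}), (\ref{up}) and $\Theta_{[0,1]}\ge c/\eps$. Thus $L_1=\ell_\eps+O(\eta)$. Now (\ref{gap}) and (\ref{mean}) give $\gamma_\eps\le-\bar\omega/\eps+C\eta$, which is the first assertion.

Assume (A-3) and take $j=k+1$. By Lemma \ref{cross} and (\ref{top}), the first part of (\ref{hyp}) holds with $\bar\eta=2\eta$. For any compact operator $U$ one has $\|\wedge^2(\wedge^jU)\|=\|\wedge^{j-1}U\|\,\|\wedge^{j+1}U\|$. So Lemmas \ref{finite} and \ref{apriori} give, w.o.p.,
$$\log\|\wedge^2\hat A_1\|\le-\frac1\eps\int_0^1g(X_t)dt+C\eta_0\le-\frac c{R\eps}\le-40\eta .$$
By Lemma \ref{infinite}, $L_{k+1}\ge(k+1)\ell_\eps-k\bar\omega/\eps-C\eta$. Since the singular values are decreasing, $L_{k+1}\le L_1+k(L_2-L_1)$. Therefore
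$$k\gamma_\eps\ge L_{k+1}-(k+1)L_1\ge-k\bar\omega/\eps-C\eta ,$$
and the proof is complete. \qed

\section{Proofs of the auxiliary lemmas}\label{sec4}

\noindent{\it Proof of Lemma \ref{cell}:} In (\ref{kernel}) substitute $Z_{t+\eps s}=x_t+\sqrt\eps\,\xi_s$, and put $H(\xi)=\eps^{-1/2}(h(x_t+\sqrt\eps\xi)-h(x_t))$. In these variables, the kernel $k(\xi,\xi')$ of $e^{-n_I}U_I$ is the integral, against the pinned Wiener measure $\mathbb W$ of duration $T$ on the dilated torus, of
$$\Xi=\exp\Big(\int_0^TH(\xi_s)\cdot dv_s-\frac12\int_0^T|H(\xi_s)|^2ds+\sqrt\eps\int_0^Tb\cdot d\xi_s-\frac\eps2\int_0^T|b|^2ds\Big).$$
Write $|\xi|$ for the distance to the origin. By (A-1) and (A-2), $|H(\xi)|\ge c|\xi|$, $|\nabla H|\le C$ and $|\nabla^2H|\le C\sqrt\eps$. Let $\xi^*=\max_s|\xi_s|$, and let $o$ be the oscillation of the path lifted to $\R^d$. Integration by parts and It\^o's formula give
$$\log|\Xi|\le C\|v\|\xi^*+|{\cal N}|+CT(1+\|v\|)-cT(\xi^*-o)_+^2,$$
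where $\cal N$ is a stochastic integral with integrand bounded by $C(1+\|v\|)$. Since $T\ge1$, we have $T(\xi^*-o)_+^2+o^2/T\ge(\xi^*)^2/2T$. Using (B) and the Gaussian decay of the heat kernel, we obtain, uniformly in the endpoints,
\begin{equation}\label{L2}
\int|\Xi|^2e^{c(\xi^*)^2/T}d\mathbb W\le e^{CT(1+\|v\|^2)} .
\end{equation}
The mass of $\mathbb W$ is bounded, so
\begin{equation}\label{gauss}
|k(\xi,\xi')|\le\exp\big(CT(1+\|v\|^2)-c(|\xi|^2+|\xi'|^2)/T\big).
\end{equation}
Taking the Hilbert--Schmidt norm proves (a).

Now let $(x,y)$ be admissible, so that $\|v\|\le RT^2$. Write $J=dh(x_t)$ and $\Omega=\Omega(x_t)$. Let $k^0$ be the kernel on $\R^d$ obtained by replacing $H(\xi)$ with $J\xi$ and $b$ with $0$. It also satisfies (\ref{L2}) and (\ref{gauss}). By (\ref{L2}), paths with $\xi^*>R^4$ contribute at most $e^{-R^7}$ to either kernel. On the other paths, the two exponents differ by $O(Q\sqrt\eps)$ plus a stochastic integral whose integrand, stopped on leaving the ball of radius $R^4$, is $O(Q\sqrt\eps)$. By (B), that integral is $O(Q\sqrt\eps)$ outside a set of measure $e^{-R^8}$, and this set is again negligible by (\ref{L2}). Identifying the dilated torus with a cube centered at $0$, we get
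\begin{equation}\label{rel}
k=(1+O(Q\sqrt\eps))\,k^0+O(e^{-R^7}).
\end{equation}

For $k^0$, Picard's representation is explicit. Define the approximate filter and the Gaussian profile by
$$d\mu_s=-\Omega\mu_s\,ds+\Omega^{-1}J^\top dv_s,\qquad G(\zeta)=e^{-\zeta\cdot\Omega\zeta/2}.$$
We start $\mu$ from $0$ in the first cell, and continue it so that $x_t+\sqrt\eps\mu$ does not jump between cells. Integrating by parts, $|\mu_s|\le e^{-cs}|\mu_0|+C\|v\|$, so $|\mu|\le CRT^2$ in all cells. For smooth $v$, substitution shows that $c_sG(\xi-\mu_s)$ solves
$$\partial_su=\tfrac12\Delta u+\big(J\xi\cdot\dot v-\tfrac12|J\xi|^2\big)u,\quad\mbox{where }\ 
\log c_s=\tfrac12\big[\mu\cdot\Omega\mu\big]_0^s+\tfrac12\int_0^s(|\Omega\mu|^2-\mathrm{tr}\,\Omega).$$
Dividing by this solution turns $k^0$ into the transition density of the backward process $d\tilde Z_s=\Omega(\mu_{T-s}-\tilde Z_s)ds+d\tilde B_s$, $\tilde Z_0=\xi'$. The difference of two copies driven by the same noise is multiplied by $e^{-T\Omega}$. Thus, with $\zeta=\xi-\mu_0$ and $\zeta'=\xi'-\mu_T$,
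\begin{equation}\label{picard}
G(\zeta)\,k^0(\xi,\xi')=c_T\,G(\zeta')\,\varphi(\zeta-a-e^{-T\Omega}\zeta').
\end{equation}
Here $|a|\le CRT^2$, $|\log c_T|\le R^{2.1}$, and $\varphi$ is the centered Gaussian density with covariance $(2\Omega)^{-1}(1-e^{-2T\Omega})$. By approximation, (\ref{picard}) holds for continuous $v$. Set $W_I=n_I+\log c_T$.

At each cell endpoint, with $G$ built from the value of $\Omega$ at that endpoint, put $w=G+e^{-R^3}$ and $\chi=G/w$. Primes refer to the right end of the cell. We represent a function $f$ by $f/w\in L^2(d\zeta)$, so that $e^{-W_I}U_I$ has kernel $w(\zeta)k/(c_Tw'(\zeta'))$. We claim that this kernel is within $Q\sqrt\eps$, in Hilbert--Schmidt norm, of
\begin{equation}\label{modelop}
\chi'(\zeta')\,\varphi(\zeta-a-e^{-T\Omega}\zeta').
\end{equation}
There are four errors to consider.
\begin{itemize}
\item The additive error in (\ref{rel}) contributes at most $e^{-R^6}$.
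\item The constant part of $w$ contributes $e^{-R^3}k^0/(c_Tw')$. This is negligible by (\ref{gauss}) when $|\zeta'|\ge R^{5/4}$. For other $\zeta'$ it is negligible because $w'\ge e^{-CR^{5/2}}$.
\item The matrix $\Omega$ changes by $O(Q\sqrt\eps)$ across the cell. Hence $G(\zeta')/w'=(1+O(Q\sqrt\eps))\chi'$ for $|\zeta'|\le R^2$, and both sides are at most $e^{-c|\zeta'|^2}$ elsewhere.
\item The relative error in (\ref{rel}) contributes $Q\sqrt\eps$, since (\ref{modelop}) has Hilbert--Schmidt norm at most $Q$.
\end{itemize}
The claim follows from these bounds and (\ref{picard}).

Finally write $f/w=\chi\,(\alpha+\beta\cdot\zeta)+e$, with $e$ orthogonal to $\chi$ and to the $\chi\zeta_i$. The Gram matrix of these $d+1$ functions has eigenvalues in $[c,Q]$. If $|\zeta'|\le R^2$, the Gaussian in (\ref{modelop}) is centered within $CRT^2$ of the origin, and $1-\chi\le e^{-R^3/2}$ on $\{|\zeta|\le R^{5/4}\}$. So, up to a negligible error, (\ref{modelop}) maps $\chi(\alpha+\beta\cdot\zeta)$ to $\chi'(\alpha+\beta\cdot a+e^{-T\Omega}\beta\cdot\zeta')$. By Taylor's formula in the variable $e^{-T\Omega}\zeta'$, it maps $e$ to $\chi'$ times an affine function with coefficients $O(\|e\|)$, plus a remainder of norm at most $Qe^{-2T\omega_1(x_t)}\|e\|$. Since $\kappa$ is much smaller than $\theta$, this is (\ref{tri}). \qed

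\noindent{\it Proof of Lemma \ref{finite}:} The changes of coordinates at the two ends of $I$ cost $O(R^3)$ in the logarithms, and we ignore them.

For the upper bounds, use the Hilbert norm of $(\eps^{1/4}\alpha,\eps^{1/8}\beta,e)$. In this norm, the operator of Lemma \ref{cell}(b) is within $\eps^{1/10}$ of a block diagonal operator whose blocks are $1$, $e^{-T\Omega}$, and an operator of norm at most $e^{-3T\omega_1/2}$. Up to factors $1+\eps^{0.06}$, its first singular value is therefore at most $1$, the next $k$ are at most $e^{-T\omega_1}$, and the following one is at most $e^{-T(\omega_1+g)}$. There are fewer than $2/\eps$ cells, and replacing sums over cells by integrals costs $Q/\sqrt\eps$. All the upper bounds follow by multiplication.

For the lower bounds we return to the original coordinates. Let $f^0$ be the orbit of $(1,0,0)$ under the normalized operators. By (\ref{tri}) and induction, first for $e$ and then for $\beta$, it satisfies $|\beta|+\|e\|\le Q\sqrt\eps\,\alpha$, and $\alpha$ is multiplied by $1+O(Q\sqrt\eps)$ in each cell. This proves (\ref{top}).

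Next consider the operators induced on the quotients by the line of $f^0$, and represent each class by its element with $\alpha=0$. They still obey the last two relations of (\ref{tri}), with an error $Q\sqrt\eps(|\beta|+\|e\|)$. Group the cells into stages of $\lceil\eps^{-1/3}/T\rceil$ cells, the last stage being possibly shorter. During a stage, $\Omega(x_t)$ stays within $CR\eps^{1/3}$ of its initial value $\Omega_*$. Let $\omega_*$ be the least eigenvalue of $\Omega_*$. It has multiplicity $k$, and it is separated by at least $r$ from the other eigenvalues. Split $\beta=\beta^\parallel+\beta^\perp$ accordingly, and consider the cone
$$\|e\|\le\eps^{0.4}|\beta|,\qquad s:=|\beta^\perp|/|\beta^\parallel|\le1 .$$
Since $\theta$ is small, a vector in the cone satisfies
$$\beta'=e^{-T\omega_*}\big(e^{-T(\Omega_*-\omega_*)}\beta+O(\eps^{0.32})|\beta|\big),\qquad
\|e'\|\le\big(e^{-\frac32T\omega_1}\eps^{0.4}+Q\sqrt\eps\big)|\beta|\le\eps^{0.4}|\beta'| .$$
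In particular $s'\le(1-r)s+C\eps^{0.32}$. So the cone is preserved, and $s\le C\eps^{0.02}$ at the end of a complete stage. From one stage to the next, the lowest eigenspace turns by $O(R\eps^{1/3}/r)=o(1)$, so the vector lies in the new cone.

In each cell, $|\beta^\parallel|$ is multiplied by at least $e^{-T\omega_*}(1-C\eps^{0.32})$. At each of the $O(\eps^{-2/3})$ changes of stage it is multiplied by at least $1/2$. Hence every vector in the $k$ dimensional space $\{\beta^\perp=0,\ e=0\}$ at the left end of $I$ is stretched, in the quotient, by at least $\exp(-\Theta_I-C\eps^{-0.68})$. Together with the growth of $f^0$, this gives (\ref{low}). \qed

\noindent{\it Proof of Lemma \ref{cross}:} We first construct a path $X'$, depending on $X$ only, which avoids $\{g<r\}$. Suppose that $X$ satisfies the conclusions of Lemma \ref{apriori}. Outside the dangerous slots let $X'=X$. At each slot endpoint where $g(X)\le\rho$, use (A-3) to move the point by at most $\rho$ to a point where $g\ge c\rho$. For each dangerous slot it remains to join two points $x,x'$ at distance at most $3\rho$, at both of which $g\ge c\rho$.

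Pick $x''$ uniformly in $B(x,\rho)$, and consider the segments from $x$ and from $x'$ to $x''$, each parametrized by $[0,1]$. Let $s/\rho$ be small. If one of them meets $\{g\le s\}$, then, since $g$ is Lipschitz, it lies in $\{g\le Cs\}$ for a set of parameters of measure at least $s/\rho$, all larger than a constant $c_1>0$. For a fixed parameter larger than $c_1$, (A-3) bounds the probability of lying in $\{g\le Cs\}$ by $C(s/\rho)^2$. So the segments meet $\{g\le s\}$ with probability at most $Cs/\rho$. Taking $s=r$, we find a broken line of length at most $C\rho$ on which $g\ge r$, and we let $X'$ follow it at constant speed.

Put $D_t=\int_0^t(h(X'_u)-h(X_u))du$. Then $|\dot D|\le C\rho$, and $\dot D=0$ outside the dangerous slots. On the event (\ref{modulus}), the pair $(X',Y+D)$ is admissible. Compute $W$, $\Theta$ and $n_I$ for this pair; the change in $\Theta_{[0,2]}$ is less than $\eta_0$. The sum of $n_I(Y+zD)-n_I(Y+D)$ over all cells equals $(z-1)n_*$ for a real number $n_*$. Define
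$$\hat U(z)=e^{-(z-1)n_*}\,U_{[0,2]}(Y+zD).$$
Let $|z-1|\le6$. On each of the at most $R^2$ intervals between dangerous slots, the operator does not depend on $z$, and (\ref{up}) applies. The dangerous slots contain at most $Qr^2/\eps$ cells, and in each of them $\|v\|\le Qr/\sqrt\eps$. By Lemma \ref{cell}, these cells produce a total error of at most $Qr^4/\eps^2=Q\eps^{-0.8}$. Therefore, for $j=1$ and $j=k+1$,
\begin{equation}\label{disc}
\log\|\wedge^j\hat U(z)\|\le jW_{[0,2]}-(j-1)\Theta_{[0,2]}+2R^2\eta_0 .
\end{equation}

At $z=1$ we have the lower bound (\ref{low}). Apply (C), with $J=3R^2\eta_0$ and $\lambda=\log^2\frac1\eps$, to a matrix coefficient of $\wedge^{k+1}\hat U(z)$ which realizes the norm at $z=1$. Combine the result with (\ref{disc}) for $j=1$, and note that $\lambda J=o(\eta)$. We find that the inequality of the lemma holds with $Y+zD$ in place of $Y$, for all $z\in[0,1]$ outside a set of measure $e^{-2\lambda}$. So it holds w.o.p. if $z$ is independent and uniform on $[0,e^{-\lambda}]$. By the Cameron--Martin formula, given $X$ and $z$, the laws of $Y+zD$ and $Y$ are within $Ce^{-\lambda}/\eps$ in total variation. The lemma follows. \qed

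\noindent{\it Proof of Lemma \ref{infinite}:} We condition throughout on the values of $X$ at integer times. The {\it blocks} $(X_t,V_t-V_{n-1})_{n-1\le t\le n}$ are then independent. Let $\|\cdot\|_*$ be the H\"older seminorm of exponent $1/3$, and let $C_h=1+\max|h|$. Choose $p$, smaller than every power of $\eps$, which bounds for each $n$ the probability that (\ref{hyp}) fails for blocks $n,n+1$ or that $\|Y^n\|_*>C_h$.

\smallskip
{\it Step 1: safe vectors.} Call a unit vector $u$, and its nonzero multiples, {\it safe at time $n$} if $P(\|\hat A_{n+1}u\|<e^{-2\bar\eta})\le\sqrt p$. Call block $n$ {\it good for $u$} if
$$\|\hat A_nu\|\ge e^{-2\bar\eta},\quad\|\wedge^2\hat A_n\|\le e^{-20\bar\eta},\quad\|Y^n\|_*\le C_h,\quad
P\big(\|\hat A_{n+1}\hat A_n\|<e^{-\bar\eta}\,\big|\,\mbox{block }n\big)\le\sqrt p .$$
If $u$ is safe at time $n-1$, this fails with probability at most $3\sqrt p$.

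Suppose block $n$ is good for $u$, and let $u^+$ be the direction of $\hat A_nu$. For any unit vector $f$, the component of $\hat A_nf$ orthogonal to $u^+$ has norm at most $\|\wedge^2\hat A_n\|/\|\hat A_nu\|\le e^{-18\bar\eta}$. Hence $\|\hat A_{n+1}u^+\|\ge\|\hat A_{n+1}\hat A_n\|-e^{-18\bar\eta}$, and it follows that
\begin{equation}\label{safe}
\mbox{every unit vector $f$ with $\|f\wedge u^+\|\le e^{-3\bar\eta}$ is safe at time $n$.}
\end{equation}
A block satisfying the last three conditions has $\|\hat A_n\|\ge e^{-\bar\eta}$, so it is good for some $u$. In particular, safe vectors exist at time $1$.

\smallskip
{\it Step 2: costs.} Fix a horizon $N$. A {\it move} from a unit vector $u$, safe at time $n<N$, is defined as follows. If block $n+1$ is good for $u$, the move is good, ends at time $n+1$, and has cost $\mathsf c=0$. Otherwise the move is bad. It then ends at the first time $t>n$ at which $\hat A_t\cdots\hat A_{n+1}u$ is safe, or at $t=N$ if that comes first, and its cost is
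$$\mathsf c=1-\log\|\hat A_t\cdots\hat A_{n+1}u\|\ge1.$$
We shall prove that, for all such $n$ and $u$,
\begin{equation}\label{cost}
E\,\mathsf c^2\le1/400 .
\end{equation}
This implies the lemma. Indeed, a vector which is safe at time $1$ reaches the horizon in fewer than $N$ moves, so $E\log\|\hat A_N\cdots\hat A_2\|\ge-N(2\bar\eta+1)$. It remains to remove the conditioning, divide by $N$, and let $N\to\infty$.

We prove (\ref{cost}) by backward induction on $n$; the argument below also covers the initial case $n=N-1$. Shift time so that $n=0$, and write $Y=Y^1$.

\smallskip
{\it Step 3: a reference orbit.} Fix the observation path $y_0$ of one realization of block $1$ which is good for $u$. By (\ref{K}), $\|A(y_0)u\|\ge e^{-CK}$. By Cauchy's estimates and (\ref{safe}), there is $C_0$ such that, for all real $y$ with $\|y-y_0\|\le e^{-C_0K}$, the vector $A(y)u$ is safe at time $1$ and has norm at least $e^{-CK}$.

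Fix an integer $l\ge1$. Let $\Pi$ denote linear interpolation on a uniform grid of $\lceil e^{C(K+l)}\rceil$ intervals, and put
$$\hat Y=\Pi y_0+(Y-\Pi Y),\qquad{\cal E}=\{\|\hat Y-y_0\|\le e^{-C_0K}\}.$$
For $C$ large, $\cal E$ contains the event $\{\|Y\|_*\le l\}$. Let $\cal G$ be the $\sigma$-algebra generated by $X$, by $Y-\Pi Y$, and by the blocks after the first. Then $\hat Y$ and $\cal E$ are $\cal G$-measurable. We work on $\cal E$.

Let $u_0$ be the direction of $A(\hat Y)u$, and perform successive moves from $u_0$, starting at time $1$. After the horizon, continue with void moves, which do nothing and have cost $0$. Let $\mathsf c_i$ be the cost of move $i$, and $S_i=\mathsf c_1+\dots+\mathsf c_i$. Let $P_i$ be the product of the operators $\hat A_t$ used in the first $i$ moves, and $u_i$ the direction of $P_iu_0$. Let $M$ be the martingale part of $S$, in the filtration generated by block $1$ and the successive moves, and put $M^*_i=\max_{i'\le i}|M_{i'}|$. By the induction hypothesis, the compensator of $S$ has increments at most $1/20$, and the increments of $M$ have conditional variance at most $1$.

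Define linear forms $\alpha_i$ by
$$P_if/\|P_iu_0\|=\alpha_i(f)u_i+f_i^\perp,\qquad f_i^\perp\perp u_i .$$
Then $\|f_i^\perp\|\le\|f\|\,\|\wedge^2P_i\|/\|P_iu_0\|^2$. In the product bound for this ratio, a good move contributes a factor at most $e^{-16\bar\eta}\le e^{-1}$, and a bad move a factor at most $e^{3\mathsf c-1}$. Thus, if move $i$ is not void,
\begin{equation}\label{perp}
\|f_i^\perp\|\le e^{3S_i-i}\|f\|\le e^{3M_i^*-i/2}\|f\| .
\end{equation}
Also $|\alpha_i(f)-\alpha_{i-1}(f)|\le e^{2\bar\eta+\mathsf c_i}\|f^\perp_{i-1}\|$, and void moves do not change $\alpha_i$. Summing a geometric series, we get, for all $i$,
\begin{equation}\label{alpha}
\|\alpha_i\|\le e^{CK+3M_i^*}.
\end{equation}

For an integer $\lambda\ge l$, let $\sigma=\sigma_\lambda$ be the first $i$ such that move $i$ is not bad and $i\ge C_1\lambda^3(K+M_i^*)$. The constant $C_1$ is chosen below. Each bad move increases $M$ by at least $19/20$, so a run of bad moves before move $i$ has length at most $3M_i^*$. Hence $\sigma\wedge i\le C\lambda^3(K+M^*_{\sigma\wedge i})$ for all $i$. By Doob's inequality, conditionally on block $1$,
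$$E(\sigma\wedge i)^2\le C\lambda^6\big(K^2+E(\sigma\wedge i)\big).$$
Solving this inequality and letting $i\to\infty$, we obtain
\begin{equation}\label{sigma}
E[\sigma_\lambda^2\mid\mbox{block }1]\le CK^2\lambda^{12}\quad\mbox{on }{\cal E}.
\end{equation}

\smallskip
{\it Step 4: the true orbit joins the reference orbit.} The function $F(y)=\alpha_\sigma(A(y)u)$ is $\cal G$-measurable, and $F(\hat Y)=\|A(\hat Y)u\|\ge e^{-CK}$. Let
$${\cal B}_\lambda=\big\{y:\ \|y\|\le l,\ \log|F(y)|<-C_2\lambda^3(K+M_\sigma^*)\big\}.$$
We claim that, for a constant $C_2$ which does not depend on $C_1$,
\begin{equation}\label{fail}
P(Y\in{\cal B}_\lambda\mid{\cal G})\le e^{C(K+l)-\lambda}\quad\mbox{on }{\cal E}.
\end{equation}
Put $Y_z=(1-z)Y+z\hat Y$. If $Y_z\in{\cal B}_\lambda$ for some $z\in[0,e^{-\lambda}]$, then $\|Y\|\le Cl$. In that case, by (\ref{K}) and (\ref{alpha}), estimate (C) applies to $z\mapsto F(Y_z)$ with $J=C\lambda^2(K+M^*_\sigma)$. So, for $z$ independent and uniform on $[0,e^{-\lambda}]$, we have $P(Y_z\in{\cal B}_\lambda\mid{\cal G})\le e^{-\lambda}$.

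On the other hand, $Y_z-\Pi Y_z=Y-\Pi Y$. Given $\cal G$, the path $\Pi Y$ is an affine image of a standard Gaussian vector $\mathsf g$ of dimension at most $e^{C(K+l)}$. The path $\Pi Y_z$ is the same image of $(1-z)\mathsf g+z\mathsf g_0$, where $\mathsf g_0$ is $\cal G$-measurable and $|\mathsf g_0|\le e^{C(K+l)}$. These two Gaussian laws are within $ze^{C(K+l)}$ in total variation. This proves (\ref{fail}).

Suppose now that $\|Y\|_*\le l$ and $Y\notin{\cal B}_\lambda$, and let $f=\hat A_1u$. Then $\|f\|\le1$ and, by (\ref{K}),
$$|\alpha_\sigma(f)|\ge\exp\big(-(C_2+2)\lambda^3(K+M^*_\sigma)\big).$$
If move $\sigma$ is void, the horizon has been reached. Otherwise it is good. For $C_1$ large, (\ref{perp}) then gives $\|f_\sigma^\perp\|\le e^{-3\bar\eta}|\alpha_\sigma(f)|$, so $P_\sigma f$ is safe by (\ref{safe}). In both cases, the move from $u$ has ended by the end of move $\sigma$ of the reference orbit. Since norms do not increase along an orbit, its cost satisfies
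\begin{equation}\label{costbound}
\mathsf c\le1-\log\|P_\sigma f\|\le1-\log|\alpha_\sigma(f)|+2\bar\eta\sigma+S_\sigma\le CK\sigma_\lambda .
\end{equation}

\smallskip
{\it Step 5: conclusion.} Decompose the event that block $1$ is not good for $u$ according to the value of $l=\lceil\|Y\|_*\rceil$, and of the first $\lambda\ge l$ with $Y\notin{\cal B}_\lambda$. Such a $\lambda$ exists almost surely, by (\ref{fail}). On each piece we use (\ref{costbound}), and we estimate the expectation of $\sigma_\lambda^2$ in two ways. We may condition on block $1$ and use (\ref{sigma}). Or we may condition on $\cal G$, for which $\sigma_\lambda$ is measurable, and use (\ref{fail}) at $\lambda-1$ and then (\ref{sigma}). The result is
$$E\,\mathsf c^2\le\sum_{l\ge1}\sum_{\lambda\ge l}CK^4\lambda^{12}\min\big\{3\sqrt p,\ Ce^{-l},\ e^{C(K+l)-\lambda}\big\}\le CK^{17}p^{1/8}.$$
The constants do not depend on $N$, $n$, $u$ or the conditioning. Since $K=C\eps^{-4}$, the right side is less than $1/400$ for small $\eps$. This proves (\ref{cost}). \qed

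\section{Proof of Theorem \ref{th2}}

Here $U_I$ is an invertible $N\times N$ matrix with positive entries, and (\ref{gap}) holds as before. Let $\cal Q$ be the generator of the chain, and let $j\in\{1,2\}$. Let $H$ and $G$ be the operators induced, as derivations, on $\wedge^j\R^N$ by $\mathrm{diag}(h)$ and $\eps^2{\cal Q}^\top-\frac12\mathrm{diag}(h^2)$. Then $A_s=\wedge^jU_{[0,\eps^2s]}$ solves
$$dA_s=GA_s\,ds+HA_s\circ dy_s,\qquad y_s=\eps^{-2}Y_{\eps^2s}=\int_0^sh(X_{\eps^2u})du+\tilde V_s,$$
where $\tilde V$ is a standard Brownian motion. The matrix $e^{-y_sH}A_s$ solves an ordinary linear equation with coefficient $e^{-y_sH}Ge^{y_sH}$. So $A_1=A^\eps(y)$ is defined for every continuous $y$. It is holomorphic in $(\eps,y)$ and bounded on bounded sets.

\smallskip
{\it Step 1: for small $\eps>0$, the matrices $A^\eps(y)$ span all matrices.} Use the basis of $\wedge^j\R^N$ indexed by the sets $S$ of $j$ states. In this basis $H$ is diagonal, with entries $\sum_{l\in S}h_l$. The off-diagonal entries of $G$ are the numbers $\pm\eps^2{\cal Q}_{il}$, and they correspond to replacing one element $i$ of $S$ by some $l\notin S$. Such a replacement changes the eigenvalue of $H$. So the algebra generated by $G$ and $H$ contains the diagonal part of $G$.

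The sums of $h_l$ and of $h_l^2$ over $S$ determine $S$, because $j\le2$ and $h$ is real and one-to-one. Hence, for small $\eps$, the algebra contains all diagonal matrices. The replacements with ${\cal Q}_{il}>0$ lead from any set to any other: to replace $i$ by $l$, take a simple path of the chain from $i$ to $l$ and advance the elements of $S$ which lie on it, beginning with the last. Thus the algebra is the full matrix algebra.

By approximating step functions, we see that the span of the $A^\eps(y)$ contains every word in the matrices $e^{aH}$, $a\in\R$, and $e^{tG}$, $t\ge0$, whose times $t$ add up to $1$. The largest eigenvalue of $H$ is simple, and its eigenprojection $P$ is a linear combination of the $e^{aH}$. For small $\eps$ and $t\le1$, the matrix $Pe^{tG}P$ is a nonzero multiple of $P$. So the span contains $\mathsf wP\mathsf w'$ for all words $\mathsf w,\mathsf w'$ of total time less than $1/2$. Such words span the full algebra, and the claim follows.

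\smallskip
{\it Step 2: for each $\delta>0$ there is $C_\delta$ such that, for $y_s=h_is+\tilde V_s$, all small $\eps$, and all unit vectors $u,u'$,}
\begin{equation}\label{anti}
P\big(|\langle u',A^\eps(y)u\rangle|\ge\eps^{C_\delta}\big)\ge1-2\delta .
\end{equation}
Fix a dense sequence $(y^n)$ of smooth paths starting from $0$. By Step 1, for every $y$, finitely many of the matrices $A^\eps(y+y^n)$ form a basis for some value of $\eps$. The determinant of this family is analytic in $\eps$ and not identically zero. So its modulus is at least a power of $\eps$ for all small $\eps$. Consequently there are $n_0$ and $C$, depending on $\delta$, such that with probability at least $1-\delta$ we have $\|y\|\le C$ and
$$\max_{n\le n_0}|\langle u',A^\eps(y+y^n)u\rangle|\ge\eps^C\quad\mbox{for all unit vectors $u,u'$ and all }\eps<1/C.$$
Decompose $\tilde V$ into its Gaussian projection on the span of $y^1,\dots,y^{n_0}$ and an independent remainder, and condition on the remainder. If the event above has positive conditional probability, then $\langle u',A^\eps u\rangle$ is an entire function of the projection, bounded on each fixed ball uniformly in $\eps$, and of modulus at least $\eps^C$ at some real point of a fixed ball. Applying (C) along the rays issued from that point, we obtain (\ref{anti}).

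\smallskip
{\it Step 3: conclusion.} Let $\tau=\lceil\log^{3/2}\frac1\eps\rceil$, and start the chain at $i$. With probability tending to $1$, it does not jump before time $\eps^2\tau$, and $|\tilde V|\le\tau^{0.6}$ on $[0,\tau]$. On this event, $e^{-\tilde V_sH}A_s$ solves a linear equation whose coefficient is within $\eps$ of the diagonal matrix with entries $\frac12\sum_{l\in S}(h_i^2-(h_l-h_i)^2)$. The largest of these entries is
$$r_i^{(1)}=\tfrac12h_i^2\quad\mbox{if }j=1,\qquad r_i^{(2)}=h_i^2-\tfrac12\min_{l\ne i}(h_l-h_i)^2\quad\mbox{if }j=2 .$$
By Duhamel's formula, both $\log\|A_\tau\|$ and $\log\|A_\tau A_1^{-1}\|$ equal $\tau r_i^{(j)}+o(\tau)$.

Let $u'$ be a top right singular vector of $A_\tau A_1^{-1}$. Given the signal, it is independent of $A_1$, and
$$\|A_\tau u\|\ge\|A_\tau A_1^{-1}\|\,|\langle u',A_1u\rangle| .$$
Since $\log\frac1\eps=o(\tau)$, (\ref{anti}) shows that $\tau^{-1}\log\|A_\tau u\|\to r_i^{(j)}$ in probability, uniformly over unit vectors $u$. The convergence also holds in $L^1$, as does that of $\tau^{-1}\log\|A_\tau\|$. Indeed, the propagators over unit intervals and their inverses solve linear stochastic equations with bounded coefficients, so their norms have bounded moments.

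Summing the estimate for $\|A_\tau u\|$ over successive intervals of length $\tau$, by the Markov property, gives $\eps^2L_j\ge\sum_i\pi_ir_i^{(j)}-o(1)$. Subadditivity gives the reverse inequality. Now (\ref{wonham}) follows from (\ref{gap}). \qed

\section*{Appendix: genericity of (A-3)}

Let $d\ge2$. For $q\ge2$, let $\Sigma_q$ be the set of injective $m\times d$ matrices $J$ for which the least eigenvalue of $J^\top J$ has multiplicity exactly $q$. Near a point of $\Sigma_q$, choose a smooth orthonormal frame of the spectral subspace of the $q$ lowest eigenvalues. Let $\Psi(J)$ be the traceless part of the $q\times q$ matrix of $J^\top J$ in that frame. The map $J\mapsto J^\top J$ is a submersion into the symmetric matrices. So $\Psi$ is a submersion near the given point, and locally $\Sigma_q=\Psi^{-1}(0)$.

By Thom's transversality theorem, for a residual set of smooth embeddings $h$, the map $x\mapsto dh(x)$ is transversal to every $\Sigma_q$. For such $h$ we have $k=1$. Near any zero of $g$, the map $\Psi\circ dh$ is a submersion, so it can be completed to a system of coordinates. In these coordinates, $\{g\le s\}$ lies within distance $Cs$ of the set where $\Psi$ has a multiple eigenvalue, which is a real algebraic set of codimension two. By Wongkew's theorem \cite{Wo}, the $s$-neighborhood of such a set meets any ball of radius $\rho\ge s$ in volume at most $Cs^2\rho^{d-2}$, where $C$ depends only on $d$ and the degree. Since the torus is compact, (A-3) follows. \qed

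\begin{thebibliography}{99}
\bibitem{At1} R. Atar, Exponential stability for nonlinear filtering of diffusion processes in a noncompact domain, {\it Ann. Probab.} 26 (1998), 1552--1574.
\bibitem{At2} R. Atar, Exponential decay rate of the filter's dependence on the initial distribution, in {\it The Oxford Handbook of Nonlinear Filtering}, Oxford Univ. Press, 2011, 299--318.
\bibitem{AZ1} R. Atar and O. Zeitouni, Lyapunov exponents for finite state nonlinear filtering, {\it SIAM J. Control Optim.} 35 (1997), 36--55.
\bibitem{AZ2} R. Atar and O. Zeitouni, Exponential stability for nonlinear filtering, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 697--725.
\bibitem{BCL} P. Baxendale, P. Chigansky and R. Liptser, Asymptotic stability of the Wonham filter: ergodic and nonergodic signals, {\it SIAM J. Control Optim.} 43 (2004), 643--669.
\bibitem{Ch} P. Chigansky, An ergodic theorem for filtering with applications to stability, {\it Systems Control Lett.} 55 (2006), 908--917.
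\bibitem{Cl} J. M. C. Clark, The design of robust approximations to the stochastic differential equations of nonlinear filtering, in {\it Communication Systems and Random Process Theory}, Sijthoff and Noordhoff, 1978, 721--734.
\bibitem{DZ} B. Delyon and O. Zeitouni, Lyapunov exponents for filtering problems, in {\it Applied Stochastic Analysis}, Gordon and Breach, 1991, 511--521.
\bibitem{GS} M. Goldstein and W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, {\it Ann. of Math.} 154 (2001), 155--203.
\bibitem{Le} B. Ya. Levin, {\it Lectures on Entire Functions}, Amer. Math. Soc., 1996.
\bibitem{NP} M. V. H. Nguyen and S. Park, A PDE approach to quantitative asymptotic stability of the optimal filter in the linear detectable setting, arXiv:2610.02850.
\bibitem{OP} D. Ocone and \'E. Pardoux, Asymptotic stability of the optimal filter with respect to its initial condition, {\it SIAM J. Control Optim.} 34 (1996), 226--243.
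\bibitem{PZ} \'E. Pardoux and O. Zeitouni, Quenched large deviations for one dimensional nonlinear filtering, {\it SIAM J. Control Optim.} 43 (2004), 1272--1297.
\bibitem{Pi} J. Picard, Nonlinear filtering of one-dimensional diffusions in the case of a high signal-to-noise ratio, {\it SIAM J. Appl. Math.} 46 (1986), 1098--1125.
\bibitem{Wo} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, {\it Pacific J. Math.} 159 (1993), 177--184.
\end{thebibliography}

\end{document}
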